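\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{refined}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{Slices of independence complexes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak proved that the independence complex of a graph is a suspension up to homotopy as soon as one vertex lies in no triangle. We give a direct proof. The neighbors of that vertex span a simplex, the other vertices span a cone, and shrinking these two subcomplexes to points leaves a space homeomorphic to a suspension. No star clusters and no induction are needed. Barmak's description of the suspended space is then recovered by an explicit formula.
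\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a graph $G$ are the simplices of its \textit{independence complex} $I_G$. Every compact polyhedron arises in this way, so one asks which homotopy types survive when the graph is restricted. For bipartite graphs the answer was found by Nagel and Reiner \cite[Proposition 6.2]{NR} and independently by Jonsson \cite{Jon}: one obtains exactly the suspensions. Motivated by Jonsson's work and by a question of Engstr\"om on torsion in homology, Barmak showed that a much weaker hypothesis is enough \cite[Theorem 3.4]{Bar}.

\begin{introA}[Barmak]
If some vertex of a graph $G$ lies in no triangle, then $I_G$ is homotopy equivalent to the suspension of a compact polyhedron. This applies in particular to all triangle-free graphs.
\end{introA}

Barmak covers $I_G$ by the star of the given vertex $v$ and the \textit{star cluster} $\SC(N(v))$, which is the union of the stars of the neighbors of $v$. The work lies in showing that the star cluster is contractible. The claim is strengthened to unions of intersections of stars and proved by induction, and each step glues two contractible complexes along a third. A second lemma then turns the cover into a suspension. The generalization by Przytycki and Silvero \cite[Theorem 6.4]{PS} also starts from the cover by stars, and Kim's extension to hypergraphs \cite{Kim} follows the same induction.

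The purpose of this note is to show that the cover can be dispensed with. We use two \textit{disjoint} subcomplexes whose contractibility is evident: the simplex spanned by $N(v)$, and the cone with apex $v$ spanned by the remaining vertices. The rest of $I_G$ is a disjoint union of open segments running from the simplex to the cone. If both subcomplexes are shrunk to points, what remains is the suspension of the space of these segments, which we call the \textit{slice}. This is the entire proof. The only homotopy theory it uses is that a contractible subcomplex may be shrunk to a point.

The closest earlier argument is that of Nagel and Reiner for bipartite graphs, reworked by Matsushita in \cite[Theorem 3.1]{Mat}. They cut the complex halfway between the two simplices spanned by the color classes, and they identify the cut by the nerve lemma. The idea of slicing an independence complex is therefore theirs, and the segments between complementary induced subcomplexes are a classical tool (see \cite[\S 70]{Mun}). What we add is the choice of the partition. Only one of its sides has to be independent, and a vertex in no triangle supplies such a partition whatever the rest of the graph looks like.

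For computations Barmak uses a more precise statement \cite[Theorem 3.5]{Bar}.

\begin{introB}[Barmak]
If $v$ has at least one neighbor and lies in no triangle, then $I_G\simeq \Sigma(\st(v)\cap \SC(N(v)))$.
\end{introB}

Our proof of Theorem \ref{main} does not depend on this refinement. We obtain it afterwards, by writing down a homotopy equivalence between the slice and $\st(v)\cap \SC(N(v))$ together with its inverse. Again there is no induction, and the nerve lemma is not used.

Both theorems are proved in Section \ref{slices}. In Section \ref{further} we weaken the hypothesis of Theorem \ref{main} and recover the bounds of \cite{Bar} on connectivity and category.

\section{Preliminaries}

Graphs are finite and simple and have at least one vertex. The set of neighbors of a vertex $v$ is $N(v)$. Complexes are finite simplicial complexes.

A complex $K$ with vertex set $V$ is regarded as a subspace of $\mathbb{R}^V$. Its points are the non-negative vectors $z=\sum_{u\in V} z_u u$ with coordinate sum $1$ whose \textit{support} $\supp z=\{u \mid z_u>0\}$ is a simplex of $K$. For $S\subseteq V$ we write
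$$z(S)=\sum_{u\in S}z_u, \qquad z|_S=\sum_{u\in S}z_u u.$$
To \textit{normalize} a non-zero non-negative vector is to divide it by its coordinate sum.

The \textit{induced subcomplex} $K[S]$ consists of the simplices of $K$ contained in $S$. The \textit{star} $\st(u)$ of a vertex consists of the simplices $\sigma$ with $\sigma\cup\{u\}\in K$. Following \cite{Bar}, for a simplex $A$ we put $\SC(A)=\bigcup_{a\in A}\st(a)$.

The suspension $\Sigma X$ is obtained from $X\times[0,1]$ and two points by identifying $X\times\{0\}$ with the first point and $X\times\{1\}$ with the second. Thus $\Sigma\emptyset=S^0$. We will use the following textbook fact \cite[Propositions 0.16 and 0.17]{Hat}.

\begin{proposition}\label{shrink}
If $Y$ is a contractible subcomplex of a CW-complex $X$, then the quotient map from $X$ to the CW-complex $X/Y$ is a homotopy equivalence.
\end{proposition}

\section{Slices and triangle-free graphs}\label{slices}

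\begin{definition}
Let the vertex set of a complex $K$ be partitioned into two sets $A$ and $B$. The \textit{slice} of $K$ between $A$ and $B$ is
$$M=\{(x,y)\in K[A]\times K[B] \mid \supp x\cup\supp y\in K\}.$$
\end{definition}

The slice is a finite union of products of two simplices, so it is a compact polyhedron.

\begin{lemma}\label{slice}
If $K[A]$ and $K[B]$ are contractible, then $K\simeq\Sigma M$.
\end{lemma}

\begin{proof}
Let $Q$ be obtained from $K$ by shrinking $K[A]$ to one point and $K[B]$ to another. These subcomplexes are disjoint, so $K\simeq Q$ by Proposition \ref{shrink}, applied to each in turn. The map
$$M\times[0,1]\longrightarrow K,\qquad (x,y,t)\longmapsto(1-t)x+ty$$
sends $M\times\{0\}$ into $K[A]$ and $M\times\{1\}$ into $K[B]$. It sends $M\times(0,1)$ bijectively onto the rest of $K$, since a point $z$ there has the unique preimage given by $t=z(B)$, $x=z|_A/(1-t)$ and $y=z|_B/t$. Hence it induces a continuous bijection $\Sigma M\to Q$. This is a homeomorphism because $\Sigma M$ is compact and $Q$ is Hausdorff.
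\end{proof}

\begin{theorem}[Barmak]\label{main}
If some vertex of a graph $G$ lies in no triangle, then $I_G$ is homotopy equivalent to the suspension of a compact polyhedron. This applies in particular to all triangle-free graphs.
\end{theorem}

\begin{proof}
Let $v$ be such a vertex, let $A=N(v)$, and let $B$ be the complement of $A$. The set $B$ contains $v$ and none of its neighbors, so $I_G[B]$ is a cone with apex $v$. If $A$ is empty, then $I_G$ is this cone, which is homotopy equivalent to the suspension of a point. Otherwise $I_G[A]$ is a simplex, because no two neighbors of $v$ are adjacent, and Lemma \ref{slice} applies.
\end{proof}

\begin{example}
Let $G$ be the cycle with vertex set $\mathbb{Z}_5$ and let $v=0$. Then $A=\{1,4\}$ and $B=\{0,2,3\}$. The slice consists of the two points $(1,3)$ and $(4,2)$, so $I_G\simeq S^1$.
\end{example}

\begin{remark}
Lemma \ref{slice} does not rely on the contractibility of star clusters, and it applies where that property fails. If $K$ is the boundary of a triangle and $A$ is an edge, then $\SC(A)=K$ is a circle. The lemma still gives $K\simeq\Sigma S^0$.
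\end{remark}

The proof of the main theorem is complete, and we turn to the refinement. We would like to choose continuously, for each $y\in\SC(A)$, a point of the simplex $A$ whose support has no neighbor in $\supp y$. This becomes possible once the small coordinates of $y$ are discarded, a device familiar from partitions of unity.

\begin{lemma}\label{cutoff}
Let $A$ be a non-empty independent set of $G$. There are continuous maps $f\colon \SC(A)\to I_G[A]$ and $g\colon\SC(A)\to\SC(A)$ such that, for every $y$, we have $\supp g(y)\subseteq\supp y$ and the set $\supp f(y)\cup\supp g(y)$ is independent.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of $G$, fix $0<\varepsilon<1/\#V$, and write $r^+=\max\{r,0\}$. Define $f(y)$ and $g(y)$ by normalizing, respectively,
$$\sum_{a\in A}\bigl(\varepsilon-y(N(a))\bigr)^+\,a \qquad\text{and}\qquad \sum_{u\in V}(y_u-\varepsilon)^+\,u.$$
The first vector is non-zero because $y\in\st(a)$ for some $a\in A$, and then $y(N(a))=0$. The second is non-zero because some $y_u$ is at least $1/\#V$. Their supports lie in the independent sets $A$ and $\supp y$, respectively. Finally, if $a\in\supp f(y)$, then every neighbor $u$ of $a$ has $y_u<\varepsilon$, so $u\notin\supp g(y)$.
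\end{proof}

\begin{theorem}[Barmak]\label{refined}
If $v$ has at least one neighbor and lies in no triangle, then $I_G\simeq \Sigma(\st(v)\cap \SC(N(v)))$.
\end{theorem}

\begin{proof}
Take $A$ and $B$ as in the proof of Theorem \ref{main}, so that $I_G\simeq\Sigma M$ and $I_G[B]=\st(v)$. Put $L=\st(v)\cap\SC(A)$. The definition of the slice and Lemma \ref{cutoff} give maps
$$p\colon M\to L,\quad p(x,y)=y, \qquad\qquad q\colon L\to M,\quad q(y)=(f(y),g(y)).$$
Since $\supp g(y)\subseteq\supp y$, the segments from $y$ to $g(y)$ give a homotopy $1_L\simeq pq$. The two successive linear motions
$$(x,y)\ \rightsquigarrow\ (x,g(y))\ \rightsquigarrow\ (f(y),g(y))$$
give a homotopy $1_M\simeq qp$. The first stays in $M$ because no support grows. The second stays in $M$ because $\supp x\cup\supp f(y)$ is a subset of the independent set $A$ with no neighbor in $\supp g(y)$. Thus $M\simeq L$, and $I_G\simeq\Sigma L$.
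\end{proof}

\section{Further applications}\label{further}

Nothing in this section is needed for the proofs above. It illustrates the method, and we claim no priority for its statements.

\subsection{Edges in no triangle}

In Theorem \ref{main} the independence of $N(v)$ served only to make $I_G[N(v)]$ contractible. The same proof therefore gives more.

\begin{corollary}
If $I_G[N(v)]$ is contractible for some vertex $v$, then $I_G$ is homotopy equivalent to a suspension. This is the case whenever some edge of $G$ lies in no triangle.
\end{corollary}

\begin{proof}
Apply Lemma \ref{slice} with $A=N(v)$. If the edge $vw$ lies in no triangle, then $I_G[N(v)]$ is a cone with apex $w$.
\end{proof}

For example, the corollary applies to the cartesian product of any graph with $K_2$, although every vertex of such a product may lie in a triangle.

\subsection{Star clusters and claw-free graphs}

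The contractibility of star clusters \cite[Lemma 3.2]{Bar} has not been used so far. Lemma \ref{cutoff} yields an explicit contraction.

\begin{corollary}[Barmak]\label{cluster}
For every non-empty independent set $A$ of $G$, the complex $\SC(A)$ is contractible.
\end{corollary}

\begin{proof}
Move $y$ linearly to $g(y)$, then to $f(y)$, and then to a fixed vertex of $A$. The first segment lies in the simplex $\supp y$. Each of the other two lies in a simplex of $I_G$ that meets $A$. So all three lie in $\SC(A)$.
\end{proof}

The connectivity bound \cite[Theorem 5.5]{Bar} now follows by Barmak's counting argument, which we recall. Let $G$ have no induced $K_{1,3}$, let $d=\dim I_G$ and $k=\lfloor (d-2)/2\rfloor$, and take an independent set $A$ with $d+1$ elements. Each vertex has at most two neighbors in $A$. A simplex of dimension at most $k$ therefore has at most $2(k+1)\le d$ neighbors in $A$, and so it belongs to $\SC(A)$. By Corollary \ref{cluster} and cellular approximation, $I_G$ is $k$-connected.

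\subsection{Strong Lusternik-Schnirelmann category}

The strong category $\Cat(K)$ is the least $n$ for which some CW-complex homotopy equivalent to $K$ is a union of $n+1$ contractible subcomplexes. Lemma \ref{slice} has the following counterpart for partitions into several parts.

\begin{proposition}
If the vertex set of $K$ is partitioned into sets $A_0,\ldots,A_n$ and every $K[A_i]$ is contractible, then $\Cat(K)\le n$.
\end{proposition}

\begin{proof}
The sets $X_i=\{z\in K\mid z(A_i)\ge 1/(n+1)\}$ cover $K$. They are subcomplexes of the polyhedral subdivision of $K$ cut out by the hyperplanes $z(A_i)=1/(n+1)$. Moving $z$ linearly to $z|_{A_i}/z(A_i)$ stays in the simplex $\supp z$ and does not decrease $z(A_i)$. This is a deformation retraction of $X_i$ onto $K[A_i]$, so $X_i$ is contractible.
\end{proof}

The color classes of a proper coloring span simplices of $I_G$. Hence the chromatic number satisfies $\chi(G)\ge\Cat(I_G)+1$, which is \cite[Corollary 6.3]{Bar}.

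One may instead take a maximal clique $\{v_0,\ldots,v_n\}$ and put each vertex $u$ in the part $A_i$, where $i$ is the least index with $u\notin N(v_i)$. Such an index exists by maximality. Then $v_i\in A_i$, and $I_G[A_i]$ is a cone with apex $v_i$. So every maximal clique has at least $\Cat(I_G)+1$ vertices. The resulting bound for the clique number is also due to Barmak: it is Corollary 6.8 of the journal version of \cite{Bar}, as quoted in \cite{AEMM}.

\end{document}
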